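\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\One}{\mathbf{1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Time scales of FA1f]{Short proofs for the time scales of the Fredrickson-Andersen one spin facilitated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Shapira on the stationary Fredrickson-Andersen one spin facilitated model on $\zz^d$ with vacancy density $q$. The bound $Cq^2$ on the spectral gap comes from a quadratic test function. The sharp decay rate of the persistence function is obtained, in all dimensions at once, by adding one vacancy to the configuration and averaging its position along a coordinate axis. No canonical paths, renormalization or spectral gap estimates are needed for it. We also show that in dimension $2$ the gap is at most $Cq^2/\log(1/q)$, as Shapira predicted.
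\end{abstract}

\maketitle

\section{Introduction and results}

This note simplifies the proofs of the two theorems of Shapira \cite{Shapira} on the Fredrickson-Andersen one spin facilitated model (FA1f) on $\zz^d$, and answers a question left open there. The remaining theorem of \cite{Shapira}, which is about finite graphs, will not be discussed. For background we refer to \cite{CMRT,HT}; no estimate from these works enters the proofs.

In FA1f, every site of $\zz^d$ that has a vacant neighbor is updated at rate $1$, becoming vacant with probability $q$ and occupied with probability $1-q$. All other sites are frozen. We start the process from the reversible measure $\mu$, under which sites are vacant independently with probability $q$. We write $\pp_\mu$ and $\ee_\mu$ for its law and expectation, and $\cL$ for its generator.

We begin with the spectral gap. For $d\ge3$, Cancrini, Martinelli, Roberto and Toninelli \cite[Theorem 6.4]{CMRT} showed that it is at least of order $q^2$. The matching upper bound is \cite[Theorem 1.1]{Shapira}, which we prove with an explicit constant.

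\begin{thm}\label{thm:gap}
For all $d\ge1$ and $q\in(0,1)$,
\[
\gap(\cL)\le 16d^2q^2 .
\]
\end{thm}

The test function of \cite{Shapira}, also presented in the survey \cite{HMTsurvey}, is the number of vacant clusters in a box. Its variance is estimated by a conditioning argument of Cox and Grimmett. We keep the idea of a nearly conserved quantity, but use the number of vacant sites minus the number of vacant edges. Its gradient is explicit, and Bessel's inequality takes care of the variance.

Next, let $\tau_0$ be the first time at which the origin is vacant, and let $F_0(t)=\pp_\mu(\tau_0>t)$ be the persistence function. Set
\[
T=\begin{cases}
q^{-3} & d=1,\\
q^{-2}\log(1/q) & d=2,\\
q^{-2} & d\ge3.
\end{cases}
\]
The following is \cite[Theorem 1.2]{Shapira}, where $q$ is taken sufficiently small.

\begin{thm}\label{thm:persistence}
For every $d\ge1$ there is $c>0$ such that, for all $q\in(0,1/2]$ and $t\ge0$,
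\[
F_0(t)\le e^{-ct/T}\qquad\text{and}\qquad \ee_\mu(\tau_0)\ge cT .
\]
\end{thm}

The bound on $F_0$ has the longest proof in \cite{Shapira}, and it is where we gain the most. That proof discretizes line segments, counts the segments through a given site, and builds weighted canonical paths along them. To deal with configurations that have no vacancy near the origin, it then imports from \cite{CMRT} the spectral gap of a block dynamics and the comparison of that dynamics with FA1f.

We use none of these steps. From Hartarsky, Martinelli and Toninelli \cite[Proposition 4.6]{HMT}, who study a related process on finite graphs, we borrow the idea of regarding an observable as a function of the position of one added vacancy and applying an effective resistance bound to it. The new step is the proof of Proposition \ref{prop:main}. There the added vacancy is placed on one of the $4/q$ sites preceding the first vacancy on a half-axis. Averaging over these sites gives back at most half of the quantity being estimated, however far away that first vacancy is. For the bound on $\ee_\mu(\tau_0)$ we follow \cite{Shapira}, and only merge its three cases into one.

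Finally, for $d=2$, \cite[Theorem 6.4]{CMRT} places the gap between constant multiples of $q^2/\log(1/q)$ and $q^2$. In \cite[Remark 1.4]{Shapira} the former is predicted to be the right order. We confirm this by combining the proof of Theorem \ref{thm:gap} with Shapira's cluster count, taken over many scales. We are not aware of an earlier proof.

\begin{thm}\label{thm:2d}
There is $C>0$ such that, for $d=2$ and $q\in(0,1/256]$,
\[
\gap(\cL)\le \frac{Cq^2}{\log(1/q)} .
\]
\end{thm}

\begin{rem}
Together with \cite[Theorem 6.4]{CMRT}, the three theorems show that in every dimension both $\ee_\mu(\tau_0)$ and $1/\gap(\cL)$ are of order $T$ as $q\to0$.
\end{rem}

\section{Notation}

\begin{itemize}
\item For $x,y\in\zz^d$, we write $x\sim y$ if they are nearest neighbors. We set $|x|=\norm{x}_\infty$ and $e_1=(1,0,\dots,0)$.
\item A configuration is identified with its set of vacancies $A\subseteq\zz^d$, and $\xi_x=\One_{x\in A}$. We abbreviate $A+x=A\cup\{x\}$ and $A-x=A\setminus\{x\}$.
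\item A function $f$ is local if it depends on finitely many of the $\xi_x$. Its gradient $\nabla_xf(A)=f(A+x)-f(A-x)$ does not depend on $\xi_x$.
\item The constraint at $x$ is $c_x=\max_{y\sim x}\xi_y$, and the Dirichlet form is
\[
\cD(f)=q(1-q)\sum_{x\in\zz^d}\mu\left(c_x(\nabla_xf)^2\right).
\]
The spectral gap is the infimum of $\cD(f)/\var(f)$ over non-constant local $f$.
\item $\Lambda=\{1,\dots,\ell\}^d$, and a site of $\Lambda$ is \emph{interior} if all its neighbors lie in $\Lambda$. The symbol $o(|\Lambda|)$ refers to the limit $\ell\to\infty$ with $q$ fixed.
\end{itemize}
The positive constants $c$ and $C$ depend only on $d$, and may change from line to line.

\section{Proof of Theorem \ref{thm:gap}}

The functions $(\xi_x-q)/\sqrt{q(1-q)}$ are centered and orthonormal in $L^2(\mu)$, and $\mu((\xi_x-q)f)=q(1-q)\mu(\nabla_xf)$. Thus Bessel's inequality gives, for any local $f$,
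\begin{equation}\label{eq:bessel}
\var(f)\ge q(1-q)\sum_x\mu(\nabla_xf)^2 .
\end{equation}
Our test function is
\begin{equation}\label{eq:euler}
f=\sum_{x\in\Lambda}\xi_x-\sum_{\{x,y\}\subseteq\Lambda,\ x\sim y}\xi_x\xi_y .
\end{equation}

\begin{prop}\label{prop:euler}
If $q\le1/(4d)$, the function \eqref{eq:euler} satisfies
\[
\var(f)\ge\tfrac14\,q(1-q)|\Lambda|,\qquad
\cD(f)\le 4d^2q^2\cdot q(1-q)|\Lambda|+o(|\Lambda|).
\]
\end{prop}

\begin{proof}
For $x\in\Lambda$ we have $\nabla_xf=1-n_x$, where $n_x$ is the number of vacant neighbors of $x$ in $\Lambda$. Hence $\mu(\nabla_xf)\ge1-2dq\ge1/2$, and \eqref{eq:bessel} gives the first bound.

If $x$ is interior then $c_x=\One_{n_x\ge1}$, so
\[
\mu\left(c_x(\nabla_xf)^2\right)\le\mu\left(n_x(n_x-1)\right)=2d(2d-1)q^2 .
\]
At the other $o(|\Lambda|)$ sites of $\Lambda$ we have $|\nabla_xf|\le2d$, and outside $\Lambda$ the gradient is zero. This gives the second bound.
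\end{proof}

Letting $\ell\to\infty$ proves the theorem for $q\le1/(4d)$. For larger $q$, the test function $\xi_0$ gives $\gap(\cL)\le1\le16d^2q^2$. \qed

\section{Proof of Theorem \ref{thm:persistence}}

Denote by $V_0$ the set of local functions $f$ such that $f(A)=0$ whenever $0\in A$. The link between $\tau_0$ and the restriction of $\cD$ to $V_0$ is standard (see \cite{AdP} and \cite[Section 4]{RandomConstraint}), and we recall its proof.

\begin{lem}\label{lem:killed}
Suppose that $\mu(f^2)\le K\cD(f)$ for some $K>0$ and all $f\in V_0$. Then $F_0(t)\le e^{-t/K}$, and
\begin{equation}\label{eq:variational}
\mu(f)^2\le\ee_\mu(\tau_0)\,\cD(f)\qquad\text{for all }f\in V_0 .
\end{equation}
\end{lem}

\begin{proof}
Until time $\tau_0$, the process is the spin system in which the origin is kept occupied, killed at rate $qc_0$. This spin system is reversible and has finite range. Its generator $\cL'$ is therefore self-adjoint on the closure of $V_0$ in $L^2(\mu)$, with $V_0$ as a core \cite[Sections I.3 and IV.4]{Liggett}. The same holds for the bounded perturbation $H=-\cL'+qc_0$, and by the Feynman-Kac formula
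\[
F_0(t)=\langle g,e^{-tH}g\rangle,\qquad g=1-\xi_0 .
\]
For $f\in V_0$ the term $x=0$ of $\cD(f)$ equals $q\mu(c_0f^2)$, so $\langle f,Hf\rangle=\cD(f)$. The hypothesis thus says that $H\ge1/K$, which bounds $F_0$. Integrating in $t$ gives $\ee_\mu(\tau_0)=\langle g,H^{-1}g\rangle$, and \eqref{eq:variational} is the Cauchy-Schwarz inequality applied to $\mu(f)=\langle H^{-1/2}g,H^{1/2}f\rangle$.
\end{proof}

\subsection{Upper bound}

For $u:\zz^d\to\rr$, let $\cE(u)$ be the sum of $(u(x)-u(y))^2$ over the edges $\{x,y\}$ of $\zz^d$. We first recall the classical bound on effective resistances in $\zz^d$.

\begin{lem}\label{lem:resistance}
Let $u$ be constant outside a finite set, let $m\ge2$, and suppose that $\norm{x-y}_2\le m$. Then
\[
(u(x)-u(y))^2\le R_m\,\cE(u),\qquad
R_m=\begin{cases}
Cm & d=1,\\
C\log m & d=2,\\
C & d\ge3.
\end{cases}
\]
\end{lem}

\begin{proof}
Subtracting a constant, we may assume that $u$ has finite support. Let $\hat u$ be its Fourier transform. With integrals taken against the uniform probability measure on $[-\pi,\pi]^d$,
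\begin{gather*}
\cE(u)=\int|\hat u(\theta)|^2\sum_{j=1}^d|e^{i\theta_j}-1|^2\ge c\int|\hat u(\theta)|^2\norm{\theta}_2^2,\\
|u(x)-u(y)|\le\int|\hat u(\theta)|\min\left(m\norm{\theta}_2,2\right).
\end{gather*}
By Cauchy-Schwarz, $(u(x)-u(y))^2\le C\cE(u)\int\min(m^2,\norm{\theta}_2^{-2})$. In polar coordinates the last integral is at most $Cm^{2-d}+C\int_{1/m}^{\pi\sqrt d}r^{d-3}\,dr$, which has the stated order.
\end{proof}

Now fix $f\in V_0$. As in \cite{HMT}, associate with each configuration $A$ the function
\[
u_A(x)=f(A+x),\qquad x\in\zz^d .
\]
It vanishes at the origin. It equals $f(A)$ at every vacancy of $A$, and at every site on which $f$ does not depend.

\begin{lem}\label{lem:energy}
$\mu(\cE(u_A))\le4d\,q^{-2}\,\cD(f)$.
\end{lem}

\begin{proof}
For $x\sim y$, put $a_{xy}=f(A+y+x)-f(A+y)=(1-\xi_x)\nabla_xf(A+y)$. The law of $A+y$ is $\mu(\,\cdot\mid\xi_y=1)$, and $\xi_y\le c_x$, so
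\[
\mu(a_{xy}^2)=\frac{1-q}{q}\,\mu\left(\xi_y(\nabla_xf)^2\right)\le\frac{1-q}{q}\,\mu\left(c_x(\nabla_xf)^2\right).
\]
Since $u_A(x)-u_A(y)=a_{xy}-a_{yx}$, we have $\cE(u_A)\le2\sum_x\sum_{y\sim x}a_{xy}^2$. Taking expectations proves the lemma.
\end{proof}

\begin{prop}\label{prop:main}
Let $m=\lceil4/q\rceil$. Every $f\in V_0$ satisfies
\[
\mu(f^2)\le16d\,R_m\,q^{-2}\,\cD(f).
\]
\end{prop}

\begin{proof}
Let $N=\min\{k\ge0:ke_1\in A\}$, which is almost surely finite. Then $f(A)=u_A(Ne_1)$, so for $j=1,\dots,m$ Lemma \ref{lem:resistance} gives
\[
f(A)^2\le2\,u_A\big(\max(N-j,0)\,e_1\big)^2+2R_m\,\cE(u_A).
\]
Averaging over $j$ and using $u_A(0)=0$,
\begin{equation}\label{eq:pointwise}
f(A)^2\le\frac2m\sum_{k\ge0}\One_{N>k}\,f(A+ke_1)^2+2R_m\,\cE(u_A).
\end{equation}
The map $A\mapsto A+ke_1$ is a bijection from $\{N>k\}$ onto $\{N=k\}$, and it multiplies probabilities by $q/(1-q)$. Therefore
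\[
\sum_{k\ge0}\mu\left(\One_{N>k}\,f(A+ke_1)^2\right)=\frac{1-q}{q}\sum_{k\ge0}\mu\left(\One_{N=k}\,f^2\right)\le\frac{\mu(f^2)}{q}.
\]
Take expectations in \eqref{eq:pointwise}. By Lemma \ref{lem:energy} and the choice of $m$,
\[
\mu(f^2)\le\tfrac12\,\mu(f^2)+8d\,R_m\,q^{-2}\,\cD(f).\qedhere
\]
\end{proof}

For $q\le1/2$ we have $R_m\,q^{-2}\le CT$. Lemma \ref{lem:killed} thus applies with $K=CT$, and $F_0(t)\le e^{-ct/T}$. \qed

\subsection{Lower bound}

Following \cite{CMRT,Shapira}, we use a function of the distance $\rho(A)=\inf\{|x|:x\in A\}$ from the origin to the nearest vacancy. Let $L=\lfloor q^{-1/d}\rfloor$, and set
\begin{equation}\label{eq:radial}
f=\sum_{r=1}^Lr^{1-d}\,\One_{\rho\ge r}\in V_0,\qquad W=\sum_{r=1}^Lr^{1-d}.
\end{equation}

\begin{prop}
If $q\le1/2$, the function \eqref{eq:radial} satisfies $\mu(f)\ge cW$ and $\cD(f)\le Cq^2W$.
\end{prop}

\begin{proof}
The box $\{|x|<L\}$ has at most $2^d/q$ sites, so it contains no vacancy with probability at least $(1-q)^{2^d/q}\ge c$. On this event $f=W$, and $f\ge0$ always. This proves the first bound.

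Adding $x$ to $A-x$ changes $\One_{\rho\ge r}$ only if $|x|<r\le\rho(A-x)$. When $c_x=1$ we have $\rho(A-x)\le|x|+1$, which leaves only $r=|x|+1$. Since $\mu(c_x)\le2dq$, and at most $Cr^{d-1}$ sites satisfy $|x|=r-1$,
\[
\cD(f)\le Cq^2\sum_{r=1}^Lr^{d-1}\,r^{2-2d}=Cq^2W.\qedhere
\]
\end{proof}

Inequality \eqref{eq:variational} now gives $\ee_\mu(\tau_0)\ge cWq^{-2}$. We have $W=L\ge1/(2q)$ for $d=1$, $W\ge\log(L+1)\ge\frac12\log(1/q)$ for $d=2$, and $W\ge1$ for $d\ge3$. In all cases $\ee_\mu(\tau_0)\ge cT$. \qed

\section{Proof of Theorem \ref{thm:2d}}

In this section $d=2$ and $q\le1/256$. Put $L=\lfloor q^{-1/2}/4\rfloor$ and $W=\sum_{r=1}^L1/r$, so that
\[
qL^2\le\tfrac1{16},\qquad W\ge\log(L+1)\ge\tfrac14\log(1/q).
\]
Join two points $y,z$ of $A\cap\Lambda$ whenever $|y-z|\le r$. We call the connected components of the resulting graph the \emph{$r$-clusters} of $A$, and denote their number by $K_r(A)$. The test function is
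\begin{equation}\label{eq:multiscale}
f=\sum_{r=1}^L\frac{K_r}{r}.
\end{equation}
For $x\in\Lambda$, let $M_r(x)$ be the number of $r$-clusters of $A-x$ that contain a point $y$ with $|y-x|\le r$. Adding $x$ replaces these clusters by a single one, so
\begin{equation}\label{eq:gradient}
\nabla_xf=\sum_{r=1}^L\frac{1-M_r(x)}{r}.
\end{equation}

\begin{prop}\label{prop:2dvar}
The function \eqref{eq:multiscale} satisfies $\var(f)\ge\frac14W^2\,q(1-q)|\Lambda|$.
\end{prop}

\begin{proof}
$M_r(x)$ is at most the number of vacancies $y$ with $0<|y-x|\le r$, so $\mu(M_r(x))\le8r^2q\le1/2$ for $r\le L$. Hence $\mu(\nabla_xf)\ge W/2$ for all $x\in\Lambda$, and we apply \eqref{eq:bessel}.
\end{proof}

\begin{prop}\label{prop:2ddir}
The function \eqref{eq:multiscale} satisfies $\cD(f)\le48q^2W\cdot q(1-q)|\Lambda|+o(|\Lambda|)$.
\end{prop}

\begin{proof}
By \eqref{eq:gradient}, $|\nabla_xf|$ is bounded uniformly in $\ell$, so the sites that are not interior contribute $o(|\Lambda|)$.

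Let $x$ be interior, and suppose that $z\sim x$ is vacant. The $r$-cluster of $z$ is counted in $M_r(x)$. Any other counted cluster contains a point $y$ with $|y-x|\le r$ and $|y-z|>r$, which forces $|y-x|=r$. Therefore
\[
0\le M_r(x)-1\le\sum_{y\ne z,\ |y-x|=r}\xi_y .
\]
Inserting this in \eqref{eq:gradient} and summing over the possible $z$, we obtain for every configuration
\[
c_x(\nabla_xf)^2\le\sum_{z\sim x}\xi_zY_z^2,\qquad
Y_z=\sum_{y\ne z,\ 0<|y-x|\le L}\frac{\xi_y}{|y-x|}.
\]
There are $8r$ sites at distance $r$ from $x$, so
\[
\mu(Y_z^2)=\var(Y_z)+\mu(Y_z)^2\le8qW+(8qL)^2\le8qW+4q\le12qW .
\]
As $Y_z$ is independent of $\xi_z$, it follows that $\mu(c_x(\nabla_xf)^2)\le48q^2W$.
\end{proof}

Letting $\ell\to\infty$ in Propositions \ref{prop:2dvar} and \ref{prop:2ddir} gives
\[
\gap(\cL)\le\frac{192\,q^2}{W}\le\frac{768\,q^2}{\log(1/q)},
\]
which is Theorem \ref{thm:2d}. \qed

\end{document}
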